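# Restricted RSK and Wilf inequalities: a proof of the skew shape conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the skew shape conjecture of Jelínek and Karpilovskij, for all row and column sums. We deduce Burstein's 2005 conjecture that $\alpha\oplus(k\cdots21)\oplus\beta$ is at least as easy to avoid as $\alpha\oplus(12\cdots k)\oplus\beta$. In particular, for every $n$, each layered pattern is avoided by at least as many $n$-permutations as the monotone pattern of the same length, and we find all cases of equality. We also extend Stankova's shape-Wilf inequalities from length 3 to every length.

## 1. Introduction

### Definitions

Put $\iota_k=12\cdots k$, $\delta_k=k\cdots21$ and $\tau_k=23\cdots k1$. The sum $\alpha\oplus\beta$ places $\beta$ northeast of $\alpha$, and $\alpha\ominus\beta$ places it southeast. A *layered* permutation is a $\oplus$-sum of decreasing permutations, called its layers. Let $s_n(\sigma)$ be the number of permutations of $[n]$ avoiding $\sigma$.

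The cell $(i,j)$ lies in column $i$ and row $j$, with rows numbered upwards. Cells are ordered coordinatewise. A *skew shape* is a finite set $S$ of cells such that $z\le z'\le z''$ and $z,z''\in S$ imply $z'\in S$. A *Ferrers board of order $n$* is a down-set of $[n]^2$.

A *filling* of a finite set of cells $D$ is a map $A:D\to\mathbb Z_{\ge0}$. Its *margins* are its column and row sums. A *transversal* is a filling with all margins 1.

An *occurrence* of $\sigma\in S_k$ in $A$ is given by columns $i_1<\dots<i_k$ and rows $j_1<\dots<j_k$ such that:

- the *grid* $\{i_1,\dots,i_k\}\times\{j_1,\dots,j_k\}$ lies in $D$;
- $A$ is positive at the $k$ *points* $(i_t,j_{\sigma(t)})$.

Let $N(D,\mathbf m;\sigma)$ count the $\sigma$-avoiding fillings of $D$ with margins $\mathbf m$. Let $T(D;\sigma)$ count the $\sigma$-avoiding transversals.

### The problems

**Skew shape conjecture** [JK, Conjecture 1.1, reflected to match our orientation]. For every skew shape $S$ and every $k$, we have $T(S;\iota_k)\le T(S;\delta_k)$.

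**Burstein's conjecture** [EV]. For all permutations $\alpha,\beta$ and all $k,n$, we have $s_n(\alpha\oplus\iota_k\oplus\beta)\le s_n(\alpha\oplus\delta_k\oplus\beta)$.

The latter is part (3) of a three-part conjecture. It is printed in [EV] with a strict sign, which cannot hold for small $n$.

### Previous results

- On Ferrers boards, $T(Y;\iota_k)=T(Y;\delta_k)$. This is due to Backelin, West and Xin [BWX], and Krattenthaler [Kr] extended it to general fillings. Khoroshkin [Kh] recently reproved it by showing that the two families are bases of one weight space of a ladder determinantal ring.
- The skew shape conjecture, and hence Burstein's, was known for $k=2$ (Jelínek [J]; Burstein and Pantone [BP]). For general $k$, Jelínek and Karpilovskij [JK] proved it for shapes avoiding a certain $3\times3$ subshape, where it holds with equality.
- Bóna [B1] proved $\lim s_n(\sigma)^{1/n}\ge(\ell-1)^2$ for layered $\sigma$ of length $\ell$. He recently proved strict inequality when the end layers are singletons and $\sigma\ne\iota_\ell$ [B2]. This compares $s_n(\sigma)$ with $s_n(\iota_\ell)$ for sufficiently large $n$.
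- Stankova [St] proved $T(Y;231)\le T(Y;123)\le T(Y;132)$ for all Ferrers boards $Y$.

### New results

**Theorem 1.** For every skew shape $S$, all margins $\mathbf m$, every $k\ge1$ and all possibly empty permutations $\alpha,\beta$,
$$N(S,\mathbf m;\alpha\oplus\iota_k\oplus\beta)\le N(S,\mathbf m;\alpha\oplus\delta_k\oplus\beta).$$
In particular, both conjectures above are true.

**Theorem 2.** Let $\alpha,\beta$ be nonempty, let $k\ge2$, and put $\ell=|\alpha|+k+|\beta|$. The inequality $s_n(\alpha\oplus\iota_k\oplus\beta)\le s_n(\alpha\oplus\delta_k\oplus\beta)$ is an equality for $n\le\ell+2$ and is strict for $n\ge\ell+|\alpha|+|\beta|+1$. If $\alpha$ ends with its maximum and $\beta$ begins with its minimum, it is strict for all $n\ge\ell+3$.

**Corollary 3.** If $\sigma$ is layered of length $\ell$, then $s_n(\sigma)\ge s_n(\iota_\ell)$ for every $n$. The inequality is strict if and only if $n\ge\ell+3$ and some layer other than the first and the last has size at least 2.

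**Theorem 4.** For every Ferrers board $Y$, every $k\ge2$ and every possibly empty $\beta$,
$$T(Y;\tau_k\oplus\beta)\le T(Y;\iota_k\oplus\beta)\le T(Y;1\oplus\delta_{k-1}\oplus\beta).$$
If $k\ge3$ and $\beta$ is nonempty, then $s_n(\tau_k\oplus\beta)<s_n(\iota_k\oplus\beta)$ for all $n\ge2|\beta|+k+1$.

The case $k=3$ of the displayed chain is Stankova's theorem. We also obtain a comparison of last passage times (Corollary 8). Section 5 shows that the other two parts of Burstein's conjecture fail as stated.

### Method

Azenhas, Gobet and Lecouvey [AGL] view RSK as the combinatorial form of the bimodule $\mathrm{Sym}(\mathbb C^a\otimes\mathbb C^b)$. They restrict it to matrices supported on a Young diagram, and obtain Cauchy identities and last passage laws. We also consider matrices supported on a shape, and obtain inequalities in place of identities. Demazure characters themselves are not needed.

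For Theorem 1, RSK and the Cauchy decomposition show that one family of fillings is linearly independent in a quotient of the bimodule. The other family spans the part supported on the shape.

The first inequality of Theorem 4 needs more. We combine RSK restricted to a Ferrers board with restriction to intervals of rows and a deformation of vector configurations.

## 2. Restricting RSK to an arbitrary set of cells

Fix $k\ge1$ and a rectangle $\Pi=[a]\times[b]$. Let $\mathcal R=\mathbb Q[x_{ij}:(i,j)\in\Pi]$, graded by margins. To a filling $A$ attach
$$x^A=\prod x_{ij}^{A(i,j)},\qquad \Phi(A)=\sum ij\,A(i,j).$$

We treat two cases together.

- In the *strict* case, $\mathbf i=(i_1,\dots,i_k)$ and $\mathbf j=(j_1,\dots,j_k)$ range over strictly increasing sequences, and $\epsilon(\pi)=\operatorname{sgn}\pi$.
- In the *weak* case, they range over weakly increasing sequences, and $\epsilon(\pi)=1$.

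We say that $A$ has a *rising $k$-chain* on $(\mathbf i,\mathbf j)$ if $\prod_t x_{i_t,j_t}$ divides $x^A$. It has a *falling $k$-chain* there if $\prod_t x_{i_t,j_{k+1-t}}$ divides $x^A$. The grid of the chain is $\{i_t\}\times\{j_t\}$.

Let $J$ be the ideal generated by the minors (strict case) or permanents (weak case)
$$f_{\mathbf i,\mathbf j}=\sum_{\pi\in S_k}\epsilon(\pi)\prod_t x_{i_t,j_{\pi(t)}}.$$
For $D\subseteq\Pi$, let $E(D,\mathbf m)\subseteq\mathcal R/J$ be the span of the monomials of the fillings of $D$ with margins $\mathbf m$.

**Lemma 5.** The space $E(D,\mathbf m)$ is spanned by the fillings that have no falling $k$-chain with grid in $D$. The same holds with "rising" in place of "falling".

*Proof.* If $i<i'$ and $j<j'$, replacing $x_{ij'}x_{i'j}$ by $x_{ij}x_{i'j'}$ raises $\Phi$ by $(i'-i)(j'-j)>0$. So among the monomials of $f_{\mathbf i,\mathbf j}$, the rising one uniquely maximizes $\Phi$ and the falling one uniquely minimizes it. Both have nonzero coefficients.

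Suppose $A$ has a falling chain on $(\mathbf i,\mathbf j)$ with grid in $D$. A monomial multiple of $f_{\mathbf i,\mathbf j}$ expresses $x^A$, modulo $J$, through fillings with the same margins and larger $\Phi$. These are fillings of $D$, because the grid lies in $D$. There are finitely many fillings with margins $\mathbf m$, so the rewriting terminates. For rising chains, $\Phi$ decreases instead. ∎

The next lemma is classical. See Sturmfels [Stu] for minors, and Baik and Rains [BR] for related bases of invariants. We include the proof.

**Lemma 6.** The monomials of the fillings of $\Pi$ with no rising $k$-chain are linearly independent in $\mathcal R/J$.

*Proof.* Fix margins $\mathbf m=(\mathbf c,\mathbf r)$. Call a partition $\lambda$ *small* if it has fewer than $k$ parts (strict case), or if $\lambda_1<k$ (weak case). With $K$ denoting Kostka numbers, put
$$M=\sum_{\lambda\text{ small}}K_{\lambda\mathbf c}K_{\lambda\mathbf r}.$$

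The Cauchy decomposition [F] states that $\mathcal R=\bigoplus_\lambda \mathbb S_\lambda\mathbb Q^a\otimes\mathbb S_\lambda\mathbb Q^b$ as a $GL_a\times GL_b$-module. The generators of $J$ span $\Lambda^k\mathbb Q^a\otimes\Lambda^k\mathbb Q^b$ in the strict case and $\mathrm{Sym}^k\mathbb Q^a\otimes\mathrm{Sym}^k\mathbb Q^b$ in the weak case. By Pieri's rules, no small $\lambda$ occurs in $J$. Hence $\dim E(\Pi,\mathbf m)\ge M$.

RSK maps fillings with margins $\mathbf m$ bijectively to pairs of semistandard tableaux of a common shape $\lambda$ and contents $\mathbf c,\mathbf r$. The longest weak rising chain has length $\lambda_1$, and the length of the longest strict falling chain is the number of parts of $\lambda$ [F]. Reversing the columns exchanges rising and falling, and $K_{\lambda\mathbf c}$ is symmetric in $\mathbf c$. So in both cases exactly $M$ fillings have no rising $k$-chain.

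By Lemma 5 these $M$ fillings span $E(\Pi,\mathbf m)$, so they form a basis. ∎

**Proposition 7.** Let $D$ be any finite set of cells. In either case, among the fillings of $D$ with margins $\mathbf m$,
$$\#\{\text{no rising $k$-chain}\}\le\#\{\text{no falling $k$-chain with grid in }D\}.$$

*Proof.* Choose $\Pi\supseteq D$. By Lemma 6, the left side is at most $\dim E(D,\mathbf m)$. By Lemma 5, the right side is at least that dimension. ∎

In a skew shape $S$, the grid of a rising chain lies between its first and last cells, so it lies in $S$. The strict case therefore gives
$$N(S,\mathbf m;\iota_k)\le N(S,\mathbf m;\delta_k).\tag{1}$$
This proves the skew shape conjecture.

The weak case concerns last passage percolation. Give the cells $(i,j)\in D$ independent weights with $\mathbb P(W_{ij}=t)=(1-u_iv_j)(u_iv_j)^t$, where $u_i,v_j\in[0,1)$. Let $G$ be the largest weight of a set of cells of $D$ running weakly from southwest to northeast. For Young diagrams, this is the variable whose law is computed in [AGL]. Let $H$ be the largest weight of a set of cells that runs weakly from northwest to southeast and whose grid lies in $D$.

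**Corollary 8.** For every $D$ and $k$, we have $\mathbb P(G\ge k)\ge\mathbb P(H\ge k)$, even conditionally on the margins.

*Proof.* Given its margins, $W$ is a uniformly random filling of $D$. The events $G<k$ and $H<k$ are the two sets in the weak case of Proposition 7. ∎

## 3. From shapes to patterns

We use a two-sided form of the splitting argument of Babson and West [BW]. Its relevance to the skew shape conjecture is pointed out in [JK].

Fix $\alpha,\beta$ and a filling $A$ of a skew shape $S$. Define two subsets of $S$.

- $U(A)$ is the set of $z\in S$ such that some occurrence of $\alpha$ has all its points strictly southwest of $z$.
- $L(A)$ is the set of $z\in S$ such that some occurrence of $\beta$ has all its points strictly northeast of $z$.

If the pattern is empty, the corresponding set is $S$. Since $U(A)$ is an up-set of $S$ and $L(A)$ is a down-set, $R(A)=U(A)\cap L(A)$ is a skew shape.

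**Lemma 9.**

1. Every $z\in U(A)$ has a witnessing occurrence of $\alpha$ with no point in $U(A)$. The same holds for $L(A)$ and $\beta$.
2. If $A'$ agrees with $A$ outside $R(A)$, then $R(A')=R(A)$.
3. For nonempty $\sigma$, the filling $A$ avoids $\alpha\oplus\sigma\oplus\beta$ if and only if its restriction to the shape $R(A)$ avoids $\sigma$.

*Proof.* (1) Assume $\alpha$ is nonempty. Choose a witness whose last column is as far left as possible. If one of its points were in $U(A)$, a witness for that point would be a better choice. The argument for $L(A)$ is symmetric.

(2) The witnesses in (1) survive in $A'$, so $U(A)\subseteq U(A')$. Conversely, let $z\in U(A')$. If its witness has no point in $R(A)$, it is also a witness in $A$. Otherwise $z$ lies northeast of a cell of $U(A)$. In both cases $z\in U(A)$. Symmetrically, $L(A')=L(A)$.

(3) In an occurrence of $\alpha\oplus\sigma\oplus\beta$, the grid of the $\sigma$-part lies in $R(A)$.

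Conversely, take an occurrence of $\sigma$ with grid in $R(A)$. Adjoin an $\alpha$-witness for the southwest corner of this grid and a $\beta$-witness for its northeast corner. The southwest and northeast corners of the combined grid lie in $S$, so the whole grid does. ∎

Group the fillings with margins $\mathbf m$ into *classes* according to $R=R(A)$ and the restriction of $A$ to $S\setminus R$. By Lemma 9(2), a class corresponds to all fillings of $R$ with certain residual margins $\mathbf m'$. By Lemma 9(3),
$$N(S,\mathbf m;\alpha\oplus\sigma\oplus\beta)=\sum_{\text{classes}}N(R,\mathbf m';\sigma).\tag{2}$$
The classes do not depend on $\sigma$.

**Proof of Theorem 1.** Apply (1) to each term of (2). ∎

Suppose now that $A$ is a transversal with $m$ points in $R$. Keeping only the rows and columns of these points turns $R$ into a skew shape $\bar R\subseteq[m]^2$, the *reduced shape*. The class contributes $T(\bar R;\sigma)$ to (2).

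### Two small shapes

Let $E_k=[k+1]^2\setminus\{(k+1,k+1)\}$ and $D_k=E_k\setminus\{(1,1)\}$. Put $e(\sigma)=1$ if $\sigma=\sigma'\oplus\delta_j$ for some $j\ge1$ and some possibly empty $\sigma'$. Otherwise put $e(\sigma)=0$.

**Lemma 10.** Let $k\ge2$. Then $T(D_k;\delta_k)=T(D_k;\iota_k)+1$. Moreover, exactly $2k-e(\sigma)$ transversals of $E_k$ contain a given $\sigma\in S_k$.

*Proof.* A $k\times k$ grid in $D_k$ omits either the first column and the top row, or the last column and the bottom row. So the transversals containing $\sigma$ are $1\ominus\sigma$ and $\sigma\ominus1$. These coincide for $\delta_k$ and differ for $\iota_k$.

A transversal $w$ of $E_k$ contains $\sigma$ if and only if deleting its last entry, or deleting its maximum, leaves $\sigma$. Each condition holds for $k$ transversals.

Let $w(a)=k+1$ and $w(k+1)=b$. The two deletions give the same pattern exactly when

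- $w(i)<b$ for $i<a$, and
- $w(i+1)=w(i)-\mathbf 1[w(i)>b]$ for $a\le i\le k$.

Since $w(i+1)\ne w(i)$, this says that $w=\sigma'\oplus\delta_{j+1}$ with $j\ge1$. The common pattern is then $\sigma'\oplus\delta_j$. So exactly $e(\sigma)$ transversals satisfy both conditions. ∎

**Lemma 11.** Let $S=[n]^2$, let $k\ge2$, and let $\beta$ be nonempty.

1. If $\alpha$ is nonempty, some class of transversals has reduced shape $D_k$ whenever $n\ge2|\alpha|+2|\beta|+k+1$. If $\alpha$ ends with its maximum and $\beta$ begins with its minimum, $n\ge|\alpha|+|\beta|+k+3$ suffices.
2. If $\alpha$ is empty, some class has reduced shape $E_k$ whenever $n\ge2|\beta|+k+1$.

*Proof.* We describe permutations as point sets in the plane. A *gadget* for a nonempty $\alpha$ is a finite subset of $(-\frac12,\frac12)^2$, with no point on an axis and no two points on a horizontal or vertical line, such that:

- the points with $x<0$ contain $\alpha$, and so do the points with $y<0$;
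- fewer than $|\alpha|$ points lie strictly southwest of the origin, or of any point of the gadget.

One copy of $\alpha$ in the northwest quadrant and one in the southeast quadrant form a gadget of size $2|\alpha|$. If $\alpha=\alpha'\oplus1$, there is a gadget of size $|\alpha|+1$. It consists of $(-\frac14,\frac14)$, $(\frac14,-\frac14)$, and a copy of $\alpha'$ southwest of $(-\frac14,-\frac14)$. Gadgets for $\beta$ are defined and built in the same way, with all directions reversed.

Take the $k+1$ points $(i,k+2-i)$ for $i\in[k+1]$. Add a gadget for $\beta$ centred at $(k+1,k+1)$. If $\alpha$ is nonempty, add a gadget for $\alpha$ centred at $(1,1)$. Pad to size $n$ with a decreasing sequence southeast of everything else.

No gadget point and no padding point lies in $R$. The integer points of $[k+1]^2$ lying in $R$ are all of them except $(k+1,k+1)$ and, if $\alpha$ is nonempty, $(1,1)$. So the reduced shape is $D_k$ in case (1) and $E_k$ in case (2). ∎

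**Proof of Theorem 2.** Strictness follows from (1), (2) and Lemmas 10 and 11.

For equality, suppose that some class has $T(\bar R;\iota_k)\ne T(\bar R;\delta_k)$, where $\bar R\subseteq[m]^2$. We show that $n\ge\ell+3$.

First, $m\ge k+1$, since for $m\le k$ the count is the same for all patterns of length $k$. Next, neither $(1,1)$ nor $(m,m)$ lies in $\bar R$. Otherwise $\bar R$ or its $180^\circ$ rotation would be a Ferrers board, and [BWX] would give equality.

Take a permutation in the class. Let $z_1$ be its leftmost point in $R$ and $z_2$ its lowest point in $R$. The cell $z$ in the column of $z_1$ and the row of $z_2$ lies in $L$ but not in $R$, so $z\notin U$.

By Lemma 9(1), $z_1$ and $z_2$ have $\alpha$-witnesses outside $U$. These witnesses differ, since a common one would also witness $z$. Their points lie in the down-set $L$. So at least $|\alpha|+1$ points lie in $L\setminus U$. Symmetrically, at least $|\beta|+1$ points lie in $U\setminus L$. Hence
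$$n\ge m+|\alpha|+|\beta|+2\ge\ell+3.\qquad∎$$

**Proof of Corollary 3.** Replace the layers of $\sigma$ by increasing blocks, one at a time. By Theorem 1, no step increases $s_n$. Replacing the first or last layer preserves $s_n$ by [BWX]. If $n\le\ell+2$, every other step preserves it too, by Theorem 2.

If $\sigma$ has an interior layer $\delta_k$ with $k\ge2$, replace that layer last. The final step goes from $\iota_a\oplus\delta_k\oplus\iota_b$, with $a,b\ge1$, to $\iota_\ell$. By Theorem 2 it is strict for $n\ge\ell+3$. ∎

## 4. Proof of Theorem 4

The second inequality is a case of Theorem 1. The main task is to prove $T(Y;\tau_k)\le T(Y;\iota_k)$. We remove one column at a time, keeping track of constraints on intervals of rows.

For a permutation $w$ and a set $I$ of values, let $\mathrm{inc}_I(w)$ and $\mathrm{dec}_I(w)$ be the lengths of the longest increasing and decreasing subsequences with values in $I$.

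A *system* $Z$ is a finite set of pairs $(I,\rho)$, where $I$ is a possibly empty interval of rows and $\rho\in\mathbb Z$.

- A permutation *obeys* $Z$ if $\mathrm{inc}_I(w)\le\rho$ for all $(I,\rho)\in Z$.
- A matrix *obeys* $Z$ if its rows indexed by $I$ have rank at most $\rho$, for all $(I,\rho)\in Z$.

For a system $Z$ on $[n]$ and $p\in[n]$, define a system on the ordered set $[n]\setminus\{p\}$ by
$$Z/p=\{(I\setminus\{p\},\rho):(I,\rho)\in Z\}\cup\{(I\cap[1,p),\rho-1):(I,\rho)\in Z,\ p\in I\}.$$
If $w(n)=p$, then $w$ obeys $Z$ if and only if $w(1)\cdots w(n-1)$ obeys $Z/p$.

### 4.1 RSK on a Ferrers board

Let $Y$ be a Ferrers board of order $n$ whose last column has height $h$. Rows $1,\dots,h$ then have full length. For a system $Z$ on $[h]$, define:

- $a(Y,Z;\sigma)$, the number of $\sigma$-avoiding transversals of $Y$ that obey $Z$;
- $d(Y,Z)$, the number of $\delta_k$-avoiding transversals $w$ of $Y$ with $\mathrm{dec}_I(w)\le\rho$ for all $(I,\rho)\in Z$.

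**Lemma 12.** $a(Y,Z;\iota_k)=d(Y,Z)$.

*Proof.* We may assume that $Y$ has a transversal. Label each lattice point $(x,y)$ on the northeast border of $Y$ by the RSK shape of the part of $w$ in $[x]\times[y]$. By the growth diagram form of RSK [Kr, §2], this is a bijection from transversals to the sequences of partitions that start and end at $\varnothing$, gain a box at each eastward step, and lose a box at each southward step.

Conjugating every label defines an involution $w\mapsto w^*$. By Schensted's theorem, $w$ avoids $\iota_k$ in $Y$ if and only if $w^*$ avoids $\delta_k$ in $Y$.

Let $u$ and $u^*$ be the subwords of $w$ and $w^*$ with values in $[h]$. The labels at $(n,0),\dots,(n,h)$ encode the insertion tableau $P(u)$. Therefore
$$P(u^*)=P(u)^{\mathsf T}=P(u^{\rm rev}),$$
so $u^*$ is Knuth equivalent to the reversal of $u$. Restriction to an interval of values preserves Knuth equivalence [F, Ch. 3]. Hence $\mathrm{dec}_I(w^*)=\mathrm{inc}_I(w)$ for every interval $I\subseteq[h]$. ∎

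### 4.2 A deformation lemma

**Lemma 13.** Let vectors $v_j$, for $j\in[n]\setminus\{p\}$, span a $\mathbb Q$-vector space $V$. Write $r(I)$ for the rank of $(v_j)_{j\in I}$. For $t\in\mathbb Q\setminus\{0\}$ there are vectors $v_j(t)\in V$ and scalars $c_j(t)$, for $j\in[n]$, with the following properties.

1. For $j>p$, we have $v_j(t)=v_j$. For $j<p$, the vector $v_j(t)$ is polynomial in $t$ with constant term $v_j$.
2. We have $c_j(t)=0$ for $j<p$, and $c_p(t)=1$.
3. For an interval $I$, the rank of the vectors $(v_j(t),c_j(t))_{j\in I}$ is at most $r(I)$ if $p\notin I$. If $p\in I$, it is at most
$$\max\{r(I\setminus\{p\}),\ 1+r(I\cap[1,p))\}.$$

*Proof.* For $a\le p\le b$, put $A_a=\langle v_a,\dots,v_{p-1}\rangle$ and $B_b=\langle v_{p+1},\dots,v_b\rangle$. Any two chains of subspaces have a common adapted basis. So we can choose a basis $e_1,\dots,e_d$ of $V$ such that each $A_a$ is spanned by a subset and each $B_b$ by an initial segment. Put $\hat V=V\oplus\mathbb Qe_{d+1}$.

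Let $m(a)$ be the least $m$ with $e_m\notin A_a$. Since $A_p=0$, we have $m(p)=1$. List the distinct numbers among the $m(a)$ and $d+1$ as
$$1=m_0<m_1<\dots<m_s=d+1.$$
Define a linear map $g:V\to\hat V$ by $g(e_{m_q})=e_{m_q}+te_{m_{q+1}}$ for $q<s$, fixing the other basis vectors. Define a functional $\varphi$ on $\hat V$ by $\varphi(e_{m_q})=(-1/t)^q$ for $0\le q\le s$, and by $0$ on the other basis vectors. Then $\varphi\circ g=0$ and $\varphi(e_1)=1$. Put
$$\hat v_j=g(v_j)\ \ (j<p),\qquad \hat v_p=e_1,\qquad \hat v_j=v_j\ \ (j>p).$$
Let $v_j(t)$ be the projection of $\hat v_j$ to $V$ along $e_{d+1}$, and let $c_j(t)=\varphi(\hat v_j)$. Properties (1) and (2) follow.

The pairs $(v_j(t),c_j(t))$ are the images of the $\hat v_j$ under one linear map. So it suffices to prove (3) for the $\hat v_j$. This is clear if $p\notin I$.

Let $I=[a,b]$ contain $p$, and put $m=m(a)$. We claim that
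$$g(A_a)+\langle e_1\rangle\subseteq A_a+\langle e_m\rangle.\tag{3}$$
The right side contains $e_1,\dots,e_m$. So it suffices to show that $m_{q+1}\le m$ whenever $q<s$ and $e_{m_q}\in A_a$.

For such a $q$, write $m_q=m(a')$. Then $e_{m_q}\in A_a\setminus A_{a'}$. The subspaces form a chain, so $A_{a'}\subset A_a$, and hence $m_q\le m$. Equality is impossible because $e_m\notin A_a$. Since $m$ is in our list, $m_{q+1}\le m$. This proves (3).

By (3), the vectors $\hat v_a,\dots,\hat v_b$ lie in $A_a+B_b+\langle e_m\rangle$. If $e_m\in B_b$, this space has dimension $r(I\setminus\{p\})$. Otherwise $B_b\subseteq\langle e_1,\dots,e_{m-1}\rangle\subseteq A_a$, and the space has dimension $1+r(I\cap[1,p))$. ∎

We will use the lemma as follows. As before, $x_{ij}$ is the matrix entry in column $i$ and row $j$. Write $x^w=\prod_i x_{i,w(i)}$. A nonzero linear combination of such monomials has the form
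$$F=\sum_q x_{nq}F_q,$$
where $F_q$ involves neither column $n$ nor row $q$. Let $p$ be maximal with $F_p\ne0$.

Suppose $F_p$ is nonzero at a matrix with rows $v_j\in\mathbb Q^{n-1}$, for $j\ne p$. Let $X(t)$ be the $n\times n$ matrix with rows $(v_j(t),c_j(t))$. Properties (2) and (1) give
$$F(X(t))=F_p\big((v_j(t))_{j\ne p}\big)\ne0\quad\text{for all but finitely many }t.\tag{4}$$

The next lemma belongs to the Gröbner theory of rank conditions (compare [WY]). Here it has a direct proof.

**Lemma 14.** Let $Z$ be a system on $[n]$. Let $F$ be a nonzero linear combination of monomials $x^w$ with $w$ obeying $Z$. Then $F$ is nonzero at some rational matrix obeying $Z$.

*Proof.* Use induction on $n$, the case $n=0$ being trivial. The permutations appearing in $F_p$ obey $Z/p$. By induction, $F_p$ is nonzero at some $(v_j)$ obeying $Z/p$. By Lemma 13(3), $X(t)$ obeys $Z$. Now apply (4). ∎

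### 4.3 The last column

Let $Y,h,Z$ be as in §4.1. Let $\mathcal B$ be the set of transversals $w$ of $Y$ such that:

- $w$ obeys $Z$;
- $w(1)\cdots w(n-1)$ has no increasing subsequence of length $k$;
- $\mathrm{inc}_{(w(n),h]}(w)\le k-2$.

The second condition says that no occurrence of $\iota_k$ lies in the first $n-1$ columns. The third says that no occurrence of $\tau_k$ in $Y$ uses the last column.

**Proposition 15.** $|\mathcal B|\le d(Y,Z)$.

*Proof.* We may assume that all bounds $\rho$ are nonnegative, since otherwise $\mathcal B$ is empty. Write $X'$ for the first $n-1$ columns of a matrix $X$. Let $\mathcal X$ be the set of rational $n\times n$ matrices $X$ such that:

- (a) $X$ obeys $Z$;
- (b) $X'$ has rank at most $k-1$;
- (c) whenever $q\le h$ and $x_{nq}\ne0$, the rows $(q,h]$ of $X'$ have rank at most $k-2$.

Let $\mathcal E$ be the space of functions on $\mathcal X$ spanned by the $x^w$, where $w$ runs over the transversals of $Y$. We show that $|\mathcal B|\le\dim\mathcal E\le d(Y,Z)$.

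*Lower bound.* Let $F$ be a nonzero linear combination of the $x^w$ with $w\in\mathcal B$, and define $p$ as above. The permutations appearing in $F_p$ obey the system
$$Z/p\ \cup\ \big\{([n]\setminus\{p\},\,k-1),\ ((p,h],\,k-2)\big\}.$$
By Lemma 14, $F_p$ is nonzero at some $(v_j)$ obeying this system.

The matrix $X(t)$ satisfies (a) by Lemma 13(3). It satisfies (b) because every $v_j(t)$ lies in the span of the $v_j$. For (c), note that $x_{nq}\ne0$ forces $q\ge p$, and $v_j(t)=v_j$ for $j>p$. So $X(t)\in\mathcal X$. By (4), $F$ does not vanish identically on $\mathcal X$. Hence $|\mathcal B|\le\dim\mathcal E$.

*Upper bound.* Let $w$ be a transversal not counted by $d(Y,Z)$. Then $w$ is decreasing on a set $C$ of columns of one of three kinds:

- $|C|=\rho+1$ and $w(C)\subseteq I$, for some $(I,\rho)\in Z$;
- $|C|=k$, $n\notin C$ and $C\times w(C)\subseteq Y$;
- $|C|=k-1$, $n\notin C$ and $w(C)\subseteq(w(n),h]$.

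The third kind comes from an occurrence of $\delta_k$ that uses the last column. In all three cases $C\times w(C)\subseteq Y$. The polynomial
$$\det(x_{ij})_{i\in C,\,j\in w(C)}\ \prod_{i\notin C}x_{i,w(i)}$$
vanishes on $\mathcal X$, by (a), (b) or (c) respectively. Expanding it expresses $x^w$ through transversals of $Y$ with larger $\Phi$. As in Lemma 5, the rewriting terminates. So the transversals counted by $d(Y,Z)$ span $\mathcal E$. ∎

### 4.4 Completion of the proof

We prove by induction on $n$ that, for all $Y$ and $Z$ as in §4.1,
$$a(Y,Z;\tau_k)\le a(Y,Z;\iota_k).\tag{5}$$
This is trivial if $n=1$ or $h=0$.

Otherwise, deleting the last column and a row $p\le h$ gives a Ferrers board $Y'$ of order $n-1$. Its last column has height at least $h-1$. Let $Z_p$ be $Z/p\cup\{((p,h],k-2)\}$, relabelled as a system on $[h-1]$. Sorting transversals by $p=w(n)$ gives
$$a(Y,Z;\tau_k)=\sum_{p=1}^h a(Y',Z_p;\tau_k)\le\sum_{p=1}^h a(Y',Z_p;\iota_k)=|\mathcal B|.$$
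By Proposition 15 and Lemma 12, $|\mathcal B|\le d(Y,Z)=a(Y,Z;\iota_k)$. This proves (5).

Taking $Z=\varnothing$ gives $T(Y;\tau_k)\le T(Y;\iota_k)$. Now apply (2) with $S=Y$ and $\alpha$ empty. Every reduced shape is then a Ferrers board, so $T(Y;\tau_k\oplus\beta)\le T(Y;\iota_k\oplus\beta)$.

For $k\ge3$ we have $e(\tau_k)=0$ and $e(\iota_k)=1$. So $T(E_k;\tau_k)<T(E_k;\iota_k)$ by Lemma 10, and Lemma 11(2) gives the strictness statement. This proves Theorem 4. ∎

## 5. The other two parts of Burstein's conjecture

With weak inequalities, parts (1) and (2) of the conjecture in [EV] assert that
$$s_n(\sigma_1\oplus(\sigma_2\ominus\sigma_3))\qquad\text{and}\qquad s_n(\sigma_1\ominus(\sigma_2\oplus\sigma_3))$$
are each at most $s_n(\sigma_1\oplus\sigma_2\oplus\sigma_3)$.

After rotation and inversion, Theorem 4 proves part (1) for arbitrary $\sigma_1$ when one of $\sigma_2,\sigma_3$ is $1$ and the other is increasing. In general both parts fail. This can be seen in known enumerations of patterns of length 5, and we give a short derivation for completeness.

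We use the standard values $s_5(\sigma)=103$ for all $\sigma\in S_4$, $s_6(1234)=s_6(3421)=513$ and $s_6(1342)=s_6(2314)=512$. Apply (2) to $[7]^2$ with $\alpha$ empty, $\beta=1$ and $\sigma\in S_4$. A class is determined by its right-to-left maxima.

- With one maximum there is one class, and it contributes $s_6(\sigma)$.
- With at least three maxima, the reduced shape has order at most 4. Its contribution does not depend on $\sigma$.
- With two maxima, the reduced shape is $[5]^2$ minus a northeast rectangle. Exactly one class gives $E_4$. An empty rectangle contributes 103. For any other rectangle, either no $4\times4$ grid fits, or all such grids omit the last column, or all omit the top row. The contribution then does not depend on $\sigma$.

By Lemma 10, $s_7(\sigma\oplus1)=s_6(\sigma)+e(\sigma)+c$, where $c$ does not depend on $\sigma$. Hence
$$s_7(14532)=s_7(34215)=s_7(13425)+1,$$
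$$s_7(45312)=s_7(12345)=s_7(23145)+1.$$
The first equality in the first line is a symmetry of the square. The first equality in the second line follows from reversal and [BWX].

So $(\sigma_1,\sigma_2,\sigma_3)=(1,231,1)$ refutes part (1), and $(231,1,1)$ refutes part (2). Part (3) holds by Theorem 1, and is strict for large $n$ by Theorem 2.
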